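\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\f}{\mathbf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of complete delocalization\\ for the Erd\H{o}s-R\'enyi graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
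We give a short and self-contained proof of a theorem of Alt, Ducatez and Knowles on the eigenvectors of the Erd\H{o}s-R\'enyi graph $\mathbb G(N,d/N)$: complete delocalization holds in the whole spectrum once $\frac{d}{\log N}$ exceeds $\frac{1}{\log 4-1}$, and in the bulk once it exceeds $1$. Apart from Chernoff's bound for the degrees, the only probabilistic tool is a martingale version of Bennett's inequality for linear sums. The argument covers both sparse and dense graphs.
\end{abstract}

\section{Introduction}

Join each pair of vertices of $[N]:=\{1,\dots,N\}$ independently with probability $d/N$, and denote by $A$ the adjacency matrix of the resulting Erd\H{o}s-R\'enyi graph $\mathbb G(N,d/N)$. This note concerns the quantity
\[
q(\f u):=\frac{\norm{\f u}_\infty^2}{\norm{\f u}_2^2}\in[N^{-1},1]
\]
for eigenvectors $\f u$ of $A$. One speaks of complete delocalization when $q(\f u)=N^{-1+o(1)}$.

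Bounds of this type were first obtained for Wigner matrices \cite{ESY}. For $\mathbb G(N,d/N)$ they were proved down to $d=(\log N)^6$ in \cite{EKYY}, and down to a large multiple of $\log N$ in \cite{HKM}. For smaller $d$ the answer depends on the eigenvalue. Isolated vertices carry localized eigenvectors when $d/\log N$ stays below $1$. Vertices of large degree destroy delocalization near the spectral edges \cite{ADK20,ADK21} when $d/\log N$ stays below
\[
b_*:=\frac{1}{\log 4-1}.
\]
Alt, Ducatez and Knowles \cite[Theorem 1.1]{ADK22} showed that both thresholds are sharp. Since then, related results have been found for directed \cite{AT} and bipartite \cite{AW} graphs. In the bulk, the optimal bound $q(\f u)\lesssim N^{-1}\log N$ is now known for $C(\log N)^2\le d\le N^{1-\kappa}$ \cite{HK}, and an averaged form of delocalization is known for any $d\to\infty$ \cite{BCHHK}. The last two results do not imply the theorem of \cite{ADK22}, of which we give a simpler proof here.

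\begin{theorem}\label{thm:main}
Let $\kappa>0$ be a constant and $d\le N-(b_*+\kappa)\log N$. The following statements are true with probability $1-o(1)$.
\begin{enumerate}[label=(\roman*)]
\item For $d\ge(b_*+\kappa)\log N$, we have $q(\f u)\le N^{-1+\kappa}$ for every eigenvector $\f u$ of $A$.
\item For $d\ge(1+\kappa)\log N$, we have $q(\f u)\le N^{-1+\kappa}$ for every eigenvector $\f u$ of $A$ whose eigenvalue $\lambda$ satisfies $\abs\lambda\le(2-\kappa)\sqrt d$.
\end{enumerate}
\end{theorem}

An upper bound on $d$ is left implicit in \cite{ADK22}, which treats $d\asymp\log N$ and refers to \cite{HKM} for larger $d$. Such a bound is necessary, and ours is optimal up to the factor in front of $\log N$. Indeed, for $N-d\le(1-\kappa)\log N$ the complement of the graph typically has two isolated vertices, and these support an eigenvector of $A$ with eigenvalue $-1$.

We keep the usual framework of Schur's complement formula and a continuity argument in the spectral parameter \cite{ESY,EKYY,BK}. From \cite{ADK20,ADK22} we take the approximation \eqref{eq:local_law} of the resolvent $G$, and the resulting reduction of Theorem~\ref{thm:main} to bounds on the extreme degrees. The work lies in proving this approximation. In \cite{ADK22} it rests on two substantial inputs. One is the family of multilinear large deviation bounds from \cite{HKM}. The other is the theory of typical vertices from \cite[Section 4]{ADK20}, where a decoupling argument shows that most vertices, and most neighbours of each vertex, are typical. Three observations make both inputs unnecessary.
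\begin{enumerate}[label=(\alph*)]
\item The quadratic form in Schur's formula can be estimated by applying a \emph{linear} martingale inequality twice.
\item A union bound over sign vectors controls the $\ell^\infty\to\ell^1$ norm of $A-\E A$. As this bound holds for all vectors at once, it applies to the diagonal of $G$ with no need for decoupling. It yields the self-consistent equation for $N^{-1}\Tr G$, and shows that the diagonal of $G$ is almost constant in the $\ell^1$ sense.
\item The latter property survives the deletion of a vertex $x$. The neighbours of $x$ are sampled independently of the remaining graph, so that the diagonal is almost constant on them too.
\end{enumerate}
Thus we never delete more than one vertex, and we treat all vertices alike. The only information carried through the continuity argument is that the resolvent entries are bounded.

The individual tools are classical, and we prove them in the form we need. The martingale inequality is a variant of those of Bennett and Freedman \cite{Ben,Fre}. That the logarithmic gain in Poisson tails is decisive at $d\asymp\log N$ was recognized in \cite{HKM}. Quadratic forms are written as martingales in \cite[Appendix B]{EYY}, and the union bound in (b) appears in \cite{GV}, for instance. We do not recover the error rate $(\log N)^{-1/7}$ of the auxiliary local law of \cite{ADK22}, nor its extension to general sparse matrices. Neither is needed for Theorem~\ref{thm:main}.

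\paragraph{Notation.}
We take $N$ large. The relations $X=O(Y)$ and $\abs X\lesssim Y$ both stand for $\abs X\le CY$, where $C$ is deterministic and depends only on quantities declared to be constant. Decreasing $\kappa$ strengthens Theorem~\ref{thm:main}, so we assume $\kappa<1$. We write $\f 1$ for the vector of ones and $\f v\cdot\f w:=\sum_xv_xw_x$, without complex conjugation.

\section{Delocalization under a condition on the degrees}

From now on we suppose that $\log N\le d\le N-\log N$, and set
\[
p:=\frac dN,\qquad \sigma:=\sqrt{d(1-p)},\qquad f:=\frac d\sigma,\qquad M:=\frac A\sigma,\qquad H:=M-\E M.
\]
Then $\sigma^2\ge\frac12\log N$. The diagonals of $M$ and $H$ vanish. For $x\ne y$ we have $M_{xy}=H_{xy}+f/N$, $\abs{H_{xy}}\le1/\sigma$ and $\E H_{xy}^2=1/N$, and the relation $A_{xy}^2=A_{xy}$ reads
\begin{equation}\label{eq:square}
H_{xy}^2=\frac1N+\theta H_{xy},\qquad\theta:=\frac{1-2p}{\sigma}.
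\end{equation}
The degree of $x$ enters the argument through $\beta_x:=\sum_yH_{xy}^2$.

\begin{proposition}\label{pro:conditional}
Let $\kappa\in(0,1)$ be a constant. With probability $1-o(1)$, both of the following implications hold.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa\le\beta_x\le2-\kappa$ for all $x$, then $q(\f u)\le N^{-1+\kappa}$ for every eigenvector $\f u$ of $M$.
\item If $\beta_x\ge\kappa$ for all $x$, then $q(\f u)\le N^{-1+\kappa}$ for every eigenvector $\f u$ of $M$ with eigenvalue in $[-2+\kappa,2-\kappa]$.
\end{enumerate}
\end{proposition}

\noindent We prove Proposition~\ref{pro:conditional} in Section~\ref{sec:local_law}, after deducing the main result from it.

\subsection{The extreme degrees -- proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:degrees}
For each constant $\kappa\in(0,1)$ there is a constant $c\in(0,\kappa/2)$ such that, with probability $1-o(1)$,
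\begin{align*}
\min_x\beta_x&\ge c&&\text{if }\min\{d,N-d\}\ge(1+\kappa)\log N,\\
\max_x\beta_x&\le2-c&&\text{if }\min\{d,N-d\}\ge(b_*+\kappa)\log N.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We combine Lemma~\ref{lem:degrees} with Proposition~\ref{pro:conditional}, applied with $c$ in place of $\kappa$. Since $b_*>1$, this gives (i). For (ii) we may therefore suppose that $d\le(b_*+\kappa)\log N$. Then $\sigma=(1+o(1))\sqrt d$, so that $\abs\lambda\le(2-\kappa)\sqrt d$ implies $\abs{\lambda}/\sigma\le2-c$, and (ii) follows as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degrees}]
Passing to the complement of the graph replaces $d$ by $N-d$ and $H$ by $-H$, so we may assume $p\le1/2$. Let $D_x$ be the degree of $x$. Summing \eqref{eq:square} over $y\ne x$ gives
\[
\beta_x=\gamma\,\frac{D_x}{d}+(1-\gamma)\Bigl(1-\frac1N\Bigr),\qquad\gamma:=\frac{1-2p}{1-p}\in[0,1].
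\]
Hence it is enough to prove the claimed bounds for $D_x/d$. For $\alpha>0$ we have
\[
\E\,\alpha^{D_x-\alpha d}=\bigl(1+p(\alpha-1)\bigr)^{N-1}\alpha^{-\alpha d}\le\ee^{1-dI(\alpha)},\qquad I(\alpha):=\alpha\log\alpha-\alpha+1.
\]
This bounds $\P(D_x\le\alpha d)$ if $\alpha<1$, and $\P(D_x\ge\alpha d)$ if $\alpha>1$. As $I(0+)=1$ and $I(2)=1/b_*$, we can choose $c$ so small that $(1+\kappa)I(c)>1$ and $(b_*+\kappa)I(2-c)>1$. A union bound over $x$ finishes the proof.
\end{proof}

\section{A local law and proof of Proposition~\ref{pro:conditional}}\label{sec:local_law}

Define
\[
\tau:=\frac\kappa7,\qquad\eta_*:=N^{-1+6\tau},\qquad\eps:=\frac1\sigma+N^{-\tau},\qquad
E_*:=\begin{cases}N&\text{if }d\le N^\tau,\\ f/2&\text{if }d>N^\tau,\end{cases}
\]
and note that $\eps=o(1)$. The spectral parameter ranges over
\[
\f S:=\{z=E+\ii\eta:\abs E\le E_*,\ \eta_*\le\eta\le1\}.
\]
The case $d>N^\tau$ requires two additional estimates, which are collected in Appendix~\ref{app:dense}. The appendix plays no role for $d\le N^\tau$, and in particular none at the critical scale $d\asymp\log N$.

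Let $G(z):=(M-z)^{-1}$. Let $m=m(z)$ be the Stieltjes transform of the semicircle law, that is, the solution of
\begin{equation}\label{eq:m}
m+\frac1m=-z,\qquad\Im m>0.
\end{equation}
The imaginary part of \eqref{eq:m} shows that $\abs m\le1$.

\begin{theorem}[Local law]\label{thm:local_law}
Let $c\in(0,1]$ be a constant. With probability $1-o(1)$, the following holds simultaneously for all $E\in[-E_*,E_*]$. If
\begin{equation}\label{eq:regular}
\abs{z+\beta_xm(z)}\ge c\qquad\text{for all $x\in[N]$ and $z\in E+\ii[\eta_*,1]$},
\end{equation}
then for the same $x$ and $z$ we have
\begin{equation}\label{eq:local_law}
G_{xx}(z)=-\frac{1}{z+\beta_xm(z)}+O\biggl(\frac1{\abs{\log\eps}}\biggr).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{pro:conditional}]
Let $\f u$ be an $\ell^2$-normalized eigenvector of $M$ with eigenvalue $E$. Since $\norm M\le N$, the case $\abs E>E_*$ arises only for $d>N^\tau$, and it is covered by Lemma~\ref{lem:outlier}. Suppose that $\abs E\le E_*$.

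We check \eqref{eq:regular}. In case (i), by \eqref{eq:m} and $\abs m\le1$,
\[
\abs{z+\beta_xm}=\abs{-1/m+(\beta_x-1)m}\ge1-\abs{\beta_x-1}\ge\kappa.
\]
In case (ii) we have $\abs{z+\beta_xm}\ge\kappa\Im m\gtrsim1$, because $\pi^{-1}\Im m$ is the Poisson integral of the semicircle density, which is bounded below on $[-2+\kappa/2,2-\kappa/2]$. In either case, the spectral theorem and Theorem~\ref{thm:local_law} give
\[
\abs{u_x}^2\le\eta_*\Im G_{xx}(E+\ii\eta_*)\lesssim\eta_*=N^{-1+6\kappa/7}\qquad\text{for all }x.\qedhere
\]
\end{proof}

\subsection{The continuity argument -- proof of Theorem~\ref{thm:local_law}}

Let $M^{(x)}$ be the matrix $M$ with row and column $x$ deleted, and set $G^{(x)}(z):=(M^{(x)}-z)^{-1}$. We denote by $\Gamma(z)$ the largest absolute value of an entry of any of the matrices $G(z),G^{(1)}(z),\dots,G^{(N)}(z)$, and we write $s(z):=N^{-1}\Tr G(z)$.

\begin{lemma}[Self-consistent equations]\label{lem:sce}
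Let $K\ge1$ be a constant. With probability $1-o(1)$, we have $\max_x\beta_x\lesssim1$, and every $z\in\f S$ with $\Gamma(z)\le K$ satisfies
\begin{align}
\Gamma&\le\max_x\abs{G_{xx}}+O(\eps),\label{eq:sce_Gamma}\\
\abs{1+zs+s^2}&\lesssim\eps,\label{eq:sce_s}\\
\max_x\abs{1+(z+\beta_xs)G_{xx}}&\lesssim1/\abs{\log\eps}.\label{eq:sce_G}
\end{align}
\end{lemma}

\noindent Lemma~\ref{lem:sce} is proved in Subsection~\ref{sec:sce}. Given the lemma, the proof of the local law is deterministic.

\begin{proof}[Proof of Theorem~\ref{thm:local_law}]
We work on the event from Lemma~\ref{lem:sce} with $K:=2/c$, and fix $E$ satisfying \eqref{eq:regular}. The function $\Gamma$ is continuous and $\Gamma(E+\ii)\le1$. Hence there is a smallest $\eta_0\in[\eta_*,1]$ such that $\Gamma\le K$ on the segment $\mathcal L:=E+\ii[\eta_0,1]$. By \eqref{eq:m} and \eqref{eq:sce_s}, there is a $\delta\asymp\sqrt\eps$ such that
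\begin{equation}\label{eq:product}
\abs{s-m}\,\abs{s-1/m}\le\delta^2\qquad\text{on }\mathcal L.
\end{equation}

We claim that $\abs{s-m}\le3\delta$ at each $z\in\mathcal L$. This is clear from \eqref{eq:product} if $\abs{m-1/m}\le2\delta$ at $z$. Otherwise $\abs{m-1/m}>2\delta$ on the whole segment from $z$ to $E+\ii$, because $\abs{m-1/m}^2=\abs{z-2}\abs{z+2}$ increases with $\eta$. On that segment, \eqref{eq:product} rules out $\abs{s-m}=\delta$. At $E+\ii$ we have $\Im(s-1/m)=\Im(s+z+m)\ge1$, and so $\abs{s-m}\le\delta^2<\delta$. The claim follows by continuity.

We may therefore replace $s$ by $m$ in \eqref{eq:sce_G}. Dividing by $z+\beta_xm$ yields \eqref{eq:local_law} on $\mathcal L$. Now \eqref{eq:regular} and \eqref{eq:sce_Gamma} give $\Gamma(E+\ii\eta_0)\le1/c+o(1)<K$, and the minimality of $\eta_0$ forces $\eta_0=\eta_*$.
\end{proof}

\subsection{The self-consistent equations -- proof of Lemma~\ref{lem:sce}}\label{sec:sce}

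All remaining probabilistic estimates come from the next lemma.

\begin{lemma}[Bennett's inequality]\label{lem:bennett}
Let $X_1,\dots,X_n$ be entries of $H$ associated with distinct edges of the complete graph. For each $i$, let $a_i$ be a complex-valued function of $H$ that does not depend on $X_i,\dots,X_n$. Let $B,V,\xi>0$ and $L>1$ be deterministic. Then, outside an event of probability at most $4\ee^{-\xi}$,
\[
\max_i\abs{a_i}\le B\quad\text{and}\quad\frac1N\sum_i\abs{a_i}^2\le V^2
\qquad\Longrightarrow\qquad
\Bigl\lvert\sum_ia_iX_i\Bigr\rvert\le\frac{2\xi B}{\sigma\log L}+4V\sqrt{\xi L}.
\]
\end{lemma}

\begin{proof}
Suppose first that the $a_i$ are real. Define $t$ by $1/t=B/(\sigma\log L)+V\sqrt{L/\xi}$, and put
\[
Z:=\exp\sum_i\Bigl(ta_iX_i-\frac{t^2a_i^2}{N}\,\ee^{t\abs{a_i}/\sigma}\Bigr).
\]
Integrating out $X_n,\dots,X_1$ in this order and using $\ee^y\le1+y+y^2\ee^{\abs y}$, we find $\E Z\le1$. Thus $Z\le\ee^\xi$ with probability at least $1-\ee^{-\xi}$. If in addition the two bounds on $(a_i)$ hold, then $\ee^{t\abs{a_i}/\sigma}\le L$, and
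\[
\sum_ia_iX_i\le\frac\xi t+tLV^2\le\frac{\xi B}{\sigma\log L}+2V\sqrt{\xi L}.
\]
To conclude, apply this to $\pm\Re a_i$ and $\pm\Im a_i$.
\end{proof}

Since the lemma is stated as an implication, the bounds on $(a_i)$ may be verified on any event, including one that depends on the $X_i$. We mostly use it for the entries of a single row, with $\xi=20\log N$. Recalling that $\log N\lesssim\sigma^2$, we record the outcome for $L=\ee$, $L=N^\tau$ and $L=\eps^{-1/2}$, respectively:
\begin{align}
\textstyle\sum_ia_iX_i&=O\bigl(B\sqrt{\log N}\bigr)&&\text{for }V=B,\label{eq:B1}\\
\textstyle\sum_ia_iX_i&=O\bigl(B/\sigma+N^{-2\tau}\bigr)&&\text{for }V\lesssim N^{-3\tau},\label{eq:B2}\\
\textstyle\sum_ia_iX_i&=O\bigl(\sigma/\abs{\log\eps}\bigr)&&\text{for }B\lesssim1,\ V^2\lesssim\eps.\label{eq:B3}
\end{align}
Each use of these bounds discards an event of probability at most $4N^{-20}$.

\begin{lemma}\label{lem:Omega}
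There is an event $\Omega$ of probability $1-o(1)$ on which
\[
\norm{H\f 1}_\infty\lesssim\sqrt{\log N},\qquad\max_x\beta_x\lesssim1,\qquad\norm{H\f g}_1\lesssim N\norm{\f g}_\infty\quad\text{for all }\f g\in\C^N.
\]
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:B1} for each row, and it implies the second by \eqref{eq:square}. For $\f v,\f w\in\{\pm1\}^N$, we apply Lemma~\ref{lem:bennett} to $\f v\cdot H\f w=\sum_{x<y}(v_xw_y+v_yw_x)H_{xy}$ with $B=2$, $V^2=\xi=2N$ and $L=\ee$. As $4^N\ee^{-2N}=o(1)$, with probability $1-o(1)$ we have $\f v\cdot H\f w=O(N)$ for all such $\f v,\f w$. Maximizing over $\f v$ gives $\norm{H\f w}_1\lesssim N$. This extends to $\f w\in[-1,1]^N$ by convexity, and to complex vectors by separating real and imaginary parts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sce}]
On $\f S$, all resolvent entries are bounded by $N$ and are $N^2$-Lipschitz, and $\abs z\le2N$. On $\Omega$, the function $\Gamma$ and the expressions in \eqref{eq:sce_Gamma}--\eqref{eq:sce_G} are therefore $O(N^3)$-Lipschitz in $z$. After replacing $K$ by $K+1$, it is thus enough to treat the $O(N^9)$ points of an $N^{-4}$-net of $\f S$. We fix such a point $z$ and work on $\Omega\cap\{\Gamma(z)\le K\}$. We shall use \eqref{eq:B1}--\eqref{eq:B3} only $O(N^2)$ times, so that the probability discarded over the whole net is $O(N^{-9})$.

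Given a vertex $x$, we abbreviate $R:=G^{(x)}$ and let the indices of $R$ range over $[N]\setminus\{x\}$. The matrix $R$ is symmetric and does not depend on row $x$ of $H$. With $v_y:=\sum_wR_{yw}M_{wx}$, Schur's complement formula states that
\begin{equation}\label{eq:schur}
-\frac1{G_{xx}}=z+\sum_{y,w}M_{xy}R_{yw}M_{wx},\qquad G_{xy}=-G_{xx}v_y,\qquad G_{yw}=R_{yw}+G_{xx}v_yv_w.
\end{equation}
The Ward identity $RR^*=(R-R^*)/(2\ii\eta)$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:ward}
\frac1N\sum_w\abs{R_{yw}}^2=\frac{\Im R_{yy}}{N\eta}\lesssim N^{-6\tau},\qquad\frac1N\sum_w\abs{R_{yw}}\lesssim N^{-3\tau}.
\end{equation}
The expectation of $M$ contributes through $r_y:=\frac fN\sum_wR_{yw}$, which satisfies
\begin{equation}\label{eq:mean}
\max_y\abs{r_y}\lesssim N^{-2\tau},\qquad\frac fN\sum_yr_y=O(\eps).
\end{equation}
For $d\le N^\tau$ this follows at once from \eqref{eq:ward}, since $f\le N^\tau$. For $d>N^\tau$ it is shown in Appendix~\ref{app:dense}.

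\medskip\noindent\emph{Step 1. Off-diagonal entries.}
By \eqref{eq:ward}, we may apply \eqref{eq:B2} with $B=K$ to get $v_y=r_y+\sum_wR_{yw}H_{xw}=O(\eps)$. Hence \eqref{eq:schur} yields
\begin{equation}\label{eq:minor}
G_{xy}=O(\eps),\qquad R_{yw}=G_{yw}+O(\eps)\qquad(y,w\ne x).
\end{equation}
As $x$ is arbitrary, all off-diagonal entries of $G$ are $O(\eps)$, and then so are those of $R$. This proves \eqref{eq:sce_Gamma}.

\medskip\noindent\emph{Step 2. The quadratic form.}
Inserting $M_{xy}=H_{xy}+f/N$, we write
\[
\sum_{y,w}M_{xy}R_{yw}M_{wx}=\sum_yH_{xy}^2R_{yy}+2\sum_ya_yH_{xy}+\frac fN\sum_yr_y,\qquad a_y:=r_y+\sum_{w<y}R_{yw}H_{xw}.
\]
The sum over $w<y$ contains only off-diagonal entries of $R$. By Step 1, we can now use \eqref{eq:B2} with $B\asymp\eps$, and we obtain $\abs{a_y}\lesssim\eps/\sigma+N^{-2\tau}$. Moreover, $a_y$ does not depend on $(H_{xw})_{w\ge y}$. So \eqref{eq:B1} gives
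\[
\Bigl\lvert\sum_ya_yH_{xy}\Bigr\rvert\lesssim\Bigl(\frac\eps\sigma+N^{-2\tau}\Bigr)\sqrt{\log N}\lesssim\eps.
\]
Together with \eqref{eq:schur} and \eqref{eq:mean}, this shows that
\begin{equation}\label{eq:diagonal}
-\frac1{G_{xx}}=z+\sum_yH_{xy}^2R_{yy}+O(\eps).
\end{equation}

\medskip\noindent\emph{Step 3. The average over all vertices.}
By \eqref{eq:minor} and $\beta_x\lesssim1$, we may replace $R_{yy}$ by $G_{yy}$ in \eqref{eq:diagonal}. Setting $\f g:=(G_{yy})_{y\in[N]}$ and using \eqref{eq:square}, we get
\begin{equation}\label{eq:Upsilon}
-\frac1{G_{xx}}=z+s+\Upsilon_x,\qquad\Upsilon_x=\theta(H\f g)_x+O(\eps).
\end{equation}
Since $\abs\theta\le\eps$ and $\norm{\f g}_\infty\le K$, Lemma~\ref{lem:Omega} implies $\frac1N\sum_x\abs{\Upsilon_x}\lesssim\eps$. Multiplying \eqref{eq:Upsilon} by $G_{xx}$ and averaging over $x$ therefore proves \eqref{eq:sce_s}. From \eqref{eq:Upsilon} we also find $G_{xx}-G_{yy}=G_{xx}G_{yy}(\Upsilon_x-\Upsilon_y)$, whence
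\begin{equation}\label{eq:l1}
\frac1N\sum_x\abs{G_{xx}-s}\le\frac1{N^2}\sum_{x,y}\abs{G_{xx}-G_{yy}}\lesssim\eps.
\end{equation}

\medskip\noindent\emph{Step 4. The average over the neighbours of $x$.}
Let $s^{(x)}:=N^{-1}\Tr R$ and $\tilde a_y:=R_{yy}-s^{(x)}$. These do not depend on row $x$ of $H$. By \eqref{eq:minor} and \eqref{eq:l1}, we have $s^{(x)}=s+O(\eps)$ and $\frac1N\sum_y\abs{\tilde a_y}\lesssim\eps$. As $\abs{\tilde a_y}\le2K$, we also have $\frac1N\sum_y\abs{\tilde a_y}^2\lesssim\eps$. Thus \eqref{eq:square}, \eqref{eq:B3} and $\abs\theta\le1/\sigma$ give
\[
\sum_yH_{xy}^2R_{yy}-\beta_xs^{(x)}=\sum_yH_{xy}^2\tilde a_y=\frac1N\sum_y\tilde a_y+\theta\sum_y\tilde a_yH_{xy}=O\biggl(\frac1{\abs{\log\eps}}\biggr).
\]
We insert this into \eqref{eq:diagonal}, replace $s^{(x)}$ by $s$, and multiply by $G_{xx}$ to obtain \eqref{eq:sce_G}.
\end{proof}

\appendix

\section{Two estimates for dense graphs}\label{app:dense}

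In this appendix $d>N^\tau$. We first bound the contribution of $\E M$, using that $\f 1$ is an approximate eigenvector whose eigenvalue $f$ is far from $\f S$. For an earlier treatment of a large expectation, see \cite[Section 7]{EKYY}.

\begin{proof}[Proof of \eqref{eq:mean} for $d>N^\tau$]
Let $\f h:=M^{(x)}\f 1-f\f 1$. On $\Omega$ we have
\[
h_y=\sum_{w\in[N]}H_{yw}-H_{xy}-\frac{2f}N=O\bigl(\sqrt{\log N}\bigr),
\]
where we used $f/N=p/\sigma\le\eps$. Applying $R$ to $(M^{(x)}-z)\f 1=(f-z)\f 1+\f h$, we find
\[
\f r=\frac fNR\f 1=\frac\zeta N(\f 1-R\f h),\qquad\zeta:=\frac f{f-z}.
\]
Here $\abs\zeta\le2$, because $\abs E\le f/2$. By \eqref{eq:ward}, $\norm{\f r}_\infty\lesssim N^{-1}+N^{-3\tau}\sqrt{\log N}\lesssim N^{-2\tau}$. Since $R$ is symmetric, it follows that
\[
\frac fN\,\f 1\cdot\f r=\frac\zeta N\Bigl(\frac{f(N-1)}{N}-\f r\cdot\f h\Bigr)=O\Bigl(\frac fN+N^{-2\tau}\sqrt{\log N}\Bigr)=O(\eps).\qedhere
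\]
\end{proof}

The eigenvalues of $M$ outside $[-f/2,f/2]$ can be treated without the resolvent.

\begin{lemma}\label{lem:outlier}
Let $d>N^\tau$. With probability $1-o(1)$, we have $q(\f u)\le N^{-1+\kappa}$ for every eigenvector $\f u$ of $A$ whose eigenvalue satisfies $\abs\lambda\ge d/2$.
\end{lemma}

\begin{proof}
For a set $U$ of $k\ge1$ vertices, Lemma~\ref{lem:bennett} with $B=2$, $V^2=2k$, $\xi=2k\log N$ and $L=\ee$ gives $\sum_{x,y\in U}H_{xy}=O(k\sqrt{\log N})$. There are at most $N^k$ such sets, and $\sigma\le\sqrt d$. Hence, with probability $1-o(1)$,
\begin{equation}\label{eq:edges}
\sum_{x,y\in U}A_{xy}\lesssim d\abs U\Bigl(\frac{\abs U}N+N^{-\tau/3}\Bigr)\qquad\text{for all }U\subset[N].
\end{equation}
By the first bound of Lemma~\ref{lem:Omega}, we may also assume that all degrees are at most $2d$.

Normalize $\norm{\f u}_\infty=1$ and suppose that $\norm{\f u}_2^2<N^{1-\kappa}$. The sets $U_j:=\{x:\abs{u_x}\ge8^{-j}\}$, $j\ge0$, are nonempty and increasing, and $\abs{U_j}\le64^jN^{1-\kappa}$. For $x\in U_j$, the eigenvalue equation implies
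\[
\frac d2\,8^{-j}\le\sum_yA_{xy}\abs{u_y}\le\sum_{y\in U_{j+1}}A_{xy}+2d\,8^{-j-1},
\]
so that $x$ has at least $8^{-j}d/4$ neighbours in $U_{j+1}$. We sum over $x\in U_j$ and use \eqref{eq:edges} with $U=U_{j+1}$. For all $j$ below the constant $J:=\lceil4/\tau\rceil$, this gives $\abs{U_j}\lesssim N^{-\tau/3}\abs{U_{j+1}}$. Thus $\abs{U_J}\gtrsim N^{4/3}$, which is impossible for large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK20}
J.~Alt, R.~Ducatez, and A.~Knowles, \emph{Delocalization transition for critical Erd\H{o}s--R\'enyi graphs}, Comm. Math. Phys. \textbf{388} (2021), 507--579.

\bibitem{ADK21}
J.~Alt, R.~Ducatez, and A.~Knowles, \emph{Poisson statistics and localization at the spectral edge of sparse Erd\H{o}s--R\'enyi graphs}, arXiv:2106.12519 (2021).

\bibitem{ADK22}
J.~Alt, R.~Ducatez, and A.~Knowles, \emph{The completely delocalized region of the Erd\H{o}s-R\'enyi graph}, arXiv:2109.03227 (2021).

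\bibitem{AT}
J.~Alt and S.~Timhadjelt, \emph{Critical Erd\H{o}s-R\'enyi digraph: all eigenvectors away from zero are delocalized}, arXiv:2606.24887 (2026).

\bibitem{AW}
J.~Alt and S.~Wald, \emph{Delocalized region of bipartite Erd\H{o}s-R\'enyi graphs}, arXiv:2610.42088 (2026).

\bibitem{BK}
F.~Benaych-Georges and A.~Knowles, \emph{Local semicircle law for Wigner matrices}, Advanced topics in random matrices, Panor. Synth\`eses, vol.~53, Soc. Math. France, 2017, pp.~1--90.

\bibitem{Ben}
G.~Bennett, \emph{Probability inequalities for the sum of independent random variables}, J. Amer. Statist. Assoc. \textbf{57} (1962), 33--45.

\bibitem{BCHHK}
P.~Bourgade, G.~Cipolloni, J.~Henheik, J.~Huang, and A.~Knowles, \emph{Bulk universality for Erd\H{o}s-R\'enyi graphs with diverging mean degree}, arXiv:2612.28928 (2026).

\bibitem{EKYY}
L.~Erd\H{o}s, A.~Knowles, H.-T. Yau, and J.~Yin, \emph{Spectral statistics of Erd\H{o}s-R\'enyi graphs I: Local semicircle law}, Ann. Prob. \textbf{41} (2013), 2279--2375.

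\bibitem{ESY}
L.~Erd\H{o}s, B.~Schlein, and H.-T. Yau, \emph{Local semicircle law and complete delocalization for Wigner random matrices}, Comm. Math. Phys. \textbf{287} (2009), 641--655.

\bibitem{EYY}
L.~Erd\H{o}s, H.-T. Yau, and J.~Yin, \emph{Bulk universality for generalized Wigner matrices}, Probab. Theory Related Fields \textbf{154} (2012), 341--407.

\bibitem{Fre}
D.~A. Freedman, \emph{On tail probabilities for martingales}, Ann. Prob. \textbf{3} (1975), 100--118.

\bibitem{GV}
O.~Gu\'edon and R.~Vershynin, \emph{Community detection in sparse networks via Grothendieck's inequality}, Probab. Theory Related Fields \textbf{165} (2016), 1025--1049.

\bibitem{HKM}
Y.~He, A.~Knowles, and M.~Marcozzi, \emph{Local law and complete eigenvector delocalization for supercritical Erd\H{o}s-R\'enyi graphs}, Ann. Prob. \textbf{47} (2019), 3278--3302.

\bibitem{HK}
J.~Henheik and A.~Knowles, \emph{Bernoulli flow for Erd\H{o}s-R\'enyi graphs}, arXiv:2609.15566 (2026).

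\end{thebibliography}

\end{document}
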